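# The Exact Power of Flexible Budgets in Adwords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Udwani introduced $D$-day Adwords with $\delta$-flexible budgets. They found the optimal competitive ratio as $D\to\infty$ and for $D=\delta=2$. They left open the exact ratio for general $(D,\delta)$ and the case of large bids. We determine the small-bid ratio for every $(D,\delta)$: it is the value of an optimal stopping problem for a sum of capped exponential variables. We also determine the optimal deterministic ratio for every bound on the bid size, including unrestricted bids. Finally, we find the loss caused by the horizon limit up to constant factors.

## 1. Introduction

### 1.1 The model

Fix an integer $D\ge1$ and a real $\delta\in[1,D]$. Advertiser $i$ has a nominal daily budget $B_i$. Queries arrive online over $D$ days, and each is assigned irrevocably to at most one advertiser. Advertiser $i$ bids $B_ib_{it}$ on query $t$, so $b_{it}$ is a *normalized* bid.

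The algorithm may charge $i$ at most $\delta B_i$ per day and $DB_i$ in total. The offline optimum may charge at most $B_i$ per day. As in [KU], a payment that would exceed a limit is truncated. Let $X_{id}$ and $X^*_{id}$ be the total normalized bids assigned to $i$ on day $d$ by the algorithm and by the optimum. Then

$$
\mathrm{ALG}=\sum_iB_i\min\Big\{D,\sum_d\min\{\delta,X_{id}\}\Big\},\qquad 
\mathrm{OPT}=\sum_{i,d}B_iO_{id},\quad O_{id}=\min\{1,X^*_{id}\}.
$$

For $\gamma\in(0,1]$, let $\mathrm{Det}(\gamma)$ and $\mathrm{Rand}(\gamma)$ be the optimal deterministic and randomized competitive ratios when all $b_{it}\le\gamma$. The small-bid regime is $\gamma\to0$. The case $\gamma=1$ covers unrestricted bids: treating each $b_{it}>1$ as $1$ leaves OPT unchanged and can only underestimate ALG.

### 1.2 Previous results

For $D=\delta=1$, the optimal small-bid ratio is $1-1/e$ [MSVV]. For $b$-matching with capacity $m$, the optimal deterministic ratio is $1-(1+1/m)^{-m}$ [KP]. For unrestricted bids, the optimal randomized ratio is at least $0.530$ [HPYZ] and strictly below $1-1/e$ [PZ].

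To our knowledge, the best results for flexible budgets are those of Kang and Udwani [KU], all for small bids. Let $Z_1,Z_2,\dots$ be independent mean-one exponentials, and put $V_k=\mathbb E\min\{D,\sum_{j\le k}\min\{Z_j,\delta\}\}$. They prove:

* The optimal ratio lies in $[\,V_D-V_{D-1},\ V_D/D\,]$. For fixed $\delta$, both ends tend to $1-e^{-\delta}$ as $D\to\infty$.
* The upper end is exact on instances where the optimum exhausts every budget every day.
* For $D=\delta=2$, the optimal ratio is $1-e^{-h}\approx0.701$, where $(1+h)e^{h-2}=1$.

### 1.3 New results

Let $Z^0$ be a mean-one exponential. For $\gamma>0$, let $Z^\gamma=\gamma G$, where $\Pr(G\ge k)=(1+\gamma)^{-k}$ for $k=0,1,\dots$. This variable also has mean one. Given $\gamma\in[0,1]$, let $Y,Y_1,Y_2,\dots$ be independent copies of $\min\{Z^\gamma,\delta\}$, and let $S_n=Y_1+\dots+Y_n$. Define

$$
\boxed{\ \rho_\gamma=\min_{1\le\tau\le D}\ \frac{\mathbb E\min\{D,S_\tau\}}{\mathbb E\,\tau}\ }\tag{1}
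$$

where $\tau$ ranges over stopping times of $(Y_n)$.

**Theorem 1 (small bids).** For all $D$, $\delta$ and $\gamma\in(0,1]$,

$$\rho_0-\gamma/2\ \le\ \mathrm{Det}(\gamma)\ \le\ \mathrm{Rand}(\gamma)\ \le\ \rho_0 .$$

The lower bound is achieved by one deterministic algorithm that does not depend on $\gamma$. In particular, the optimal small-bid ratio is exactly $\rho_0$ for every $(D,\delta)$.

**Theorem 2 (large bids).** Fix $D$, $\delta$ and $\gamma\in(0,1]$.

(a) $\mathrm{Det}(\gamma)\ge\rho_\gamma$, with equality when $1/\gamma$ is an integer. In particular, the optimal deterministic ratio for unrestricted bids is $\rho_1$.

(b) For any $\gamma$ and any $\alpha\ge0$, a deterministic $\alpha$-competitive algorithm exists if and only if $\Psi_0(0)\ge0$, where $\Psi$ is given by the recursion (5) below.

**Theorem 3 (size of the ratio).** Let $\mu=\mathbb EY$ and $\sigma^2=\operatorname{Var}Y$.

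(a) For every $\gamma\in[0,1]$,

$$0\le\mu-\rho_\gamma\le\min\Big\{\frac{\sigma^2}{4(1-\mu)D},\ \frac{\sigma}{\sqrt D}\Big\}.$$

In particular, $\rho_0\ge1-e^{-\delta}-(\sinh\delta-\delta)/(2D)$.

(b) Let $\gamma=0$ and $I=\sup_t\,(t-\log\mathbb Ee^{tY})$. For every $\delta_0>1$, uniformly over $\delta_0\le\delta\le D$,

$$1-e^{-\delta}-\rho_0=\Theta\big(e^{-DI}/\sqrt D\big).$$

Moreover, $1-\rho_0=\Theta(e^{-\delta}+D^{-1/2})$ uniformly over $1\le\delta\le D$.

(c) If $\delta>1$, then $V_D-V_{D-1}<\rho_0<V_D/D$.

Part (c) says that neither bound of [KU] is tight once there is any flexibility. Even the closed form in (a), which is only a lower bound on $\rho_0$, gives a substantial improvement. For $\delta=2$:

| $D$ | 5 | 10 | 30 | 100 |
|---|---|---|---|---|
| Guarantee of [KU] | 0.629 | 0.668 | 0.759 | 0.847 |
| Theorem 3(a), rounded down | 0.701 | 0.783 | 0.837 | 0.856 |
| Upper bound of [KU] | 0.799 | 0.830 | 0.856 | 0.864 |

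For unrestricted bids and $\delta=2$, part (a) gives $\rho_1\ge\frac34-\frac{11}{16D}$, which exceeds $0.727$ at $D=30$. We do not determine $\mathrm{Rand}(\gamma)$ for fixed $\gamma$. That problem is open already for $D=\delta=\gamma=1$.

**Method and credit.** The stopping time in (1) is the day on which the adversary abandons an advertiser. The value function of this stopping problem is a minimum of concave functions, so it is concave. We show that a greedy rule, applied to a smoothed version of any concave value function, handles all levels of offline utilization simultaneously. This removes the need to balance a growing family of penalty functions, which was the obstacle identified in [KU].

Capped exponentials and the block in Section 4.1 come from [KU]. Greedy allocation on an auxiliary concave objective appears in [DJ, P]. Lemma 5 is the standard greedy inequality for submodular welfare [LLN]. The gadget in Section 4.2 adapts the construction of [KP].

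## 2. The stopping problem

In this section $Y$ may have any distribution on $[0,\delta]$. Write $\rho(Y)$ for the infimum in (1). For $\alpha\ge0$ and $s\ge0$, define

$$
\Phi_D(s)=\min\{s,D\},\qquad 
\Phi_{d-1}(s)=\min\big\{\min\{s,D\},\ \mathbb E\Phi_d(s+Y)-\alpha\big\}.\tag{2}
$$

**Lemma 4.** Each $\Phi_d$ is bounded, concave, nondecreasing and 1-Lipschitz, and $\Phi_{d-1}\le\Phi_d$. We have $\Phi_0(0)=0$ if $\alpha\le\rho(Y)$, and $\Phi_0(0)<0$ otherwise. The infimum defining $\rho(Y)$ is attained.

*Proof.* The four regularity properties are preserved by shifts, averages and pointwise minima. Backward induction gives

$$\Phi_d(s)=\min_{0\le\tau\le D-d}\mathbb E\big[\min\{D,s+S_\tau\}-\alpha\tau\big],$$

and the minimum is attained by stopping as soon as the first term in (2) is minimal. Hence $\Phi_{d-1}\le\Phi_d$.

A stopping time is either identically $0$ or always at least $1$. So $\Phi_0(0)=\min\{0,F(\alpha)\}$, where

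$$F(\alpha)=\mathbb E\Phi_1(Y)-\alpha=\min_{1\le\tau\le D}\mathbb E\big[\min\{D,S_\tau\}-\alpha\tau\big].$$

Since $1\le\mathbb E\tau\le D$, the function $F$ is strictly decreasing and vanishes at $\rho(Y)$. A minimizer for $F(\rho(Y))$ attains the infimum. ∎

Thus $\rho_\gamma$ can be found from the one-dimensional recursion (2) by bisection on $\alpha$.

*Example.* Take $\gamma=0$, $D=\delta=2$ and $\alpha=1-e^{-h}$ with $0<h<2$. Then $\Phi_1(s)=s+\min\{0,e^{-h}-e^{s-2}\}$ on $[0,2]$. Integrating gives $F(\alpha)=e^{-h}-(1+h)e^{-2}$, which recovers the two-day value of [KU].

## 3. The algorithm

### 3.1 A single day

Suppose each advertiser has a concave nondecreasing function $P_i$ on $[0,\infty)$. Let $x_i$ be the total normalized bid assigned to $i$ so far today. The rule $\mathrm{Greedy}(P)$ gives query $t$ to an advertiser maximizing

$$B_i\,[P_i(x_i+b_{it})-P_i(x_i)].$$

Let $X_i$ be the final value of $x_i$. Let $A_i$ be the set of today's queries that the optimum gives to $i$, and let $O_i=\min\{1,\sum_{t\in A_i}b_{it}\}$.

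**Lemma 5.** $\mathrm{Greedy}(P)$ satisfies

$$\sum_iB_i[P_i(X_i)-P_i(0)]\ \ge\ \sum_iB_i\sum_{t\in A_i}[P_i(X_i+b_{it})-P_i(X_i)].$$

*Proof.* The left side is the sum of the greedy gains over all queries, and each gain is nonnegative. The gain on $t\in A_i$ is at least what $i$ offered when $t$ arrived. By concavity, that offer is at least $B_i[P_i(X_i+b_{it})-P_i(X_i)]$. The sets $A_i$ are disjoint. ∎

Assume all normalized bids are at most $\gamma$. Choose a smoothing parameter $\eta\in\{0,\gamma\}$. Put $\varepsilon=\gamma/2$ if $\eta=0$, and $\varepsilon=0$ if $\eta=\gamma$.

**Lemma 6.** Let each $w_i:[0,\infty)\to\mathbb R$ be bounded, concave, nondecreasing and 1-Lipschitz. Put $P_i(x)=\mathbb E\,w_i(x+Z^\eta)$. Then $\mathrm{Greedy}(P)$ satisfies

$$\sum_iB_iw_i(X_i)\ \ge\ \sum_iB_i\Big[(1-O_i)\,w_i(0)+O_i\big(\mathbb Ew_i(Z^\eta)-\varepsilon\big)\Big].$$

*Proof.* Each $P_i$ is concave and nondecreasing. Let

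$$q_i(x)=P_i(x)-w_i(x)=\mathbb E[w_i(x+Z^\eta)-w_i(x)].$$

By concavity of $w_i$, the function $q_i$ is nonincreasing. We claim that

$$P_i(x+b)-P_i(x)\ \ge\ b\,(q_i(x)-\varepsilon)^+\qquad(x\ge0,\ 0\le b\le\gamma).\tag{3}$$

The left side is nonnegative, so it suffices to prove this without the positive part.

If $\eta=\gamma$, memorylessness gives $P_i(x)=\frac{\gamma}{1+\gamma}w_i(x)+\frac1{1+\gamma}P_i(x+\gamma)$. Equivalently, $P_i(x+\gamma)-P_i(x)=\gamma q_i(x)$. Concavity then gives (3).

If $\eta=0$, then $P_i(x)=\int_x^\infty e^{x-z}w_i(z)\,dz$, so $P_i'=q_i$. Since $P_i$ is nondecreasing and $w_i$ is 1-Lipschitz, $q_i(x+u)\ge q_i(x)-u$ for $u\ge0$. Integrating over $u\in[0,b]$ gives (3).

Lemma 5 and (3) now yield

$$\sum_iB_i[w_i(X_i)+q_i(X_i)-P_i(0)]\ge\sum_iB_iO_i\,(q_i(X_i)-\varepsilon).$$

Rearrange, and use $O_i\le1$ and $q_i(X_i)\le q_i(0)$:

$$\sum_iB_iw_i(X_i)\ge\sum_iB_i\big[P_i(0)-(1-O_i)q_i(0)-\varepsilon O_i\big].$$

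Substituting $q_i(0)=P_i(0)-w_i(0)$ proves the lemma. ∎

### 3.2 The whole horizon

Compute (2) with $Y=\min\{Z^\eta,\delta\}$ and $\alpha=\rho_\eta$. Let $s_{id}=\sum_{j\le d}\min\{\delta,X_{ij}\}$.

> **Algorithm.** On day $d$, run $\mathrm{Greedy}(P)$ with
> $$P_i(x)=\mathbb E\,\Phi_d\big(s_{i,d-1}+\min\{x+Z^\eta,\delta\}\big).$$

By Lemma 4, the functions $w_i(x)=\Phi_d(s_{i,d-1}+\min\{x,\delta\})$ satisfy the hypotheses of Lemma 6. Therefore

$$
\begin{aligned}
\sum_iB_i\Phi_d(s_{id})
&\ge\sum_iB_i\Big[(1-O_{id})\Phi_d(s_{i,d-1})+O_{id}\big(\mathbb E\Phi_d(s_{i,d-1}+Y)-\varepsilon\big)\Big]\\
&\ge\sum_iB_i\big[\Phi_{d-1}(s_{i,d-1})+(\alpha-\varepsilon)O_{id}\big].
\end{aligned}
$$

The second step uses $\Phi_d\ge\Phi_{d-1}$ and $\mathbb E\Phi_d(s+Y)\ge\Phi_{d-1}(s)+\alpha$.

Sum over $d$. Since $\Phi_0(0)=0$ and $\sum_iB_i\Phi_D(s_{iD})=\mathrm{ALG}$, we obtain

$$\mathrm{ALG}\ge(\rho_\eta-\varepsilon)\,\mathrm{OPT}.\tag{4}$$

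Taking $\eta=0$ proves the lower bound in Theorem 1. Taking $\eta=\gamma$ proves the lower bound in Theorem 2(a).

## 4. Matching upper bounds

Fix an algorithm, and let all budgets equal $1$. For a randomized algorithm, the adversary below uses only *expected* payments. These are deterministic functions of the input so far, so the construction produces one fixed input and the adversary is oblivious.

A *block* with values $y_1,\dots,y_n\in[0,\delta]$ is a procedure that can be run after any input prefix, on any $n$ advertisers. It issues queries, all on the current day, on which only these advertisers bid. It then labels them bijectively by $1,\dots,n$, so that:

* an offline assignment of these queries collects $1$ from each of the $n$ advertisers;
* the advertiser labelled $j$ pays the algorithm at most $y_j$ in expectation on these queries.

**Lemma 7.** If such a block exists, the algorithm's ratio is at most $\rho(\hat Y)$, where $\hat Y=y_J$ and $J$ is uniform on $\{1,\dots,n\}$.

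*Proof.* Let $\tau$ attain $\rho(\hat Y)$, and take $n^D$ advertisers. At the start of day $d$, group the remaining advertisers by their label history $(j_1,\dots,j_{d-1})$. Inductively, each group has size $n^{D-d+1}$. If $\tau$ stops on the values $(y_{j_1},\dots,y_{j_{d-1}})$, the group never bids again. Otherwise, split it into sets of size $n$ and run a block on each set.

The label history of a uniformly random advertiser is then an i.i.d. uniform sequence stopped at $\tau$. Hence $\mathrm{OPT}\ge n^D\,\mathbb E\tau$. Each advertiser's expected total payment is at most $D$, and also at most the sum of its label values. Hence $\mathbb E\,\mathrm{ALG}\le n^D\,\mathbb E\min\{D,\hat Y_1+\dots+\hat Y_\tau\}$. ∎

### 4.1 Randomized algorithms

Fix $n$ and an integer $M\ge\max\{n^2,1/\gamma\}$. The block has $n$ stages. Stage $t$ starts with $a=n-t+1$ unlabelled advertisers and has $M$ queries. An unlabelled advertiser bids $1/M$ on a query if its expected payment so far in this stage is at most $1/a$. All other bids are zero.

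Each unlabelled advertiser pays at most $1/a+1/M$ in expectation during the stage. The total payment in the stage is at most $1$, so one of them pays at most $1/a$ in expectation. That advertiser bid on all $M$ queries. Give it label $t$, and assign it these queries offline. This is a block with

$$y_j=\min\Big\{\delta,\ \frac1n+\sum_{a=n-j+1}^n\frac1a\Big\}.$$

Let $U$ be uniform on $(0,1)$. As $n\to\infty$, the variable $\hat Y=y_{\lceil nU\rceil}$ converges pointwise to $Y=\min\{\delta,-\log(1-U)\}$, which is a capped exponential. By bounded convergence, $\mathbb E|\hat Y-Y|\to0$.

Let $\hat\Phi$ be the recursion (2) for $\hat Y$. The Lipschitz property and induction give $\|\hat\Phi_0-\Phi_0\|_\infty\le D\,\mathbb E|\hat Y-Y|$. If $\alpha>\rho_0$, then $\Phi_0(0)<0$. So for large $n$ we have $\hat\Phi_0(0)<0$, that is, $\rho(\hat Y)<\alpha$. Lemma 7 gives $\mathrm{Rand}(\gamma)\le\rho_0$, which completes the proof of **Theorem 1**. ∎

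### 4.2 Deterministic algorithms

A *bundle* is a finite list $\beta=(b_1,\dots,b_k)$ of bids in $(0,\gamma]$ whose sum $v(\beta)$ is at most $1$. To *play* $\beta$ on a team of $k+1$ advertisers, start with all of them unmarked and issue $k$ queries. On query $j$, the unmarked team members bid $b_j$ and everyone else bids zero. If the algorithm picks an unmarked member, mark it. Otherwise, mark an arbitrary unmarked member.

The member marked at step $j$ receives total bid at most $b_j$. One member is never marked. It receives nothing, although it bid on all $k$ queries, so the optimum can collect $v(\beta)$ from it.

Now let $\gamma=1/m$, $K=\lceil\delta m\rceil$ and $n=(m+1)^K$. In each of $K$ rounds, split the remaining advertisers into teams of $m+1$. Play the bundle of $m$ copies of $\gamma$ on each team, and retire the unmarked members. After the last round, give each survivor $m$ queries on which it alone bids $\gamma$.

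The optimum collects $1$ from every advertiser. For $0\le k<K$, the fraction retired in round $k+1$ is $\frac1{m+1}(\frac m{m+1})^k=\Pr(G=k)$, and each of these advertisers pays at most $k\gamma$. The survivors form a fraction $\Pr(G\ge K)$ and pay at most $\delta$ each.

This is a block in which $\hat Y$ has exactly the law of $\min\{Z^\gamma,\delta\}$. Lemma 7 and (4) prove **Theorem 2(a)**. ∎

## 5. Every bound on the bid size

Let $m=\lfloor1/\gamma\rfloor$. Let $\mathcal B$ consist of the following bundles:

* the empty bundle;
* $m$ copies of $\gamma$;
* if $m\gamma<1$, the bundle of $m$ copies of $\gamma$ followed by $1-m\gamma$.

Put $\Psi_D(s)=\min\{s,D\}$. Given $\Psi_d$, let $w_d(s,x)=\Psi_d(s+\min\{x,\delta\})$ for $s,x\ge0$, and define

$$
P_d(s,x)=\min_{\beta\in\mathcal B}\frac{w_d(s,x)-\alpha v(\beta)+\sum_{b\in\beta}P_d(s,x+b)}{|\beta|+1},\qquad\Psi_{d-1}(s)=P_d(s,0).\tag{5}
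$$

On bounded functions, the operator on the right is a sup-norm contraction with factor at most $\frac{m+1}{m+2}$. So (5) has a unique bounded solution $P_d$.

If $\Psi_d$ is concave and nondecreasing, then $w_d$ is jointly concave and nondecreasing in both variables. The operator preserves these properties, so its fixed point has them. By induction, every $P_d$ and $\Psi_d$ is concave and nondecreasing.

**Proof of Theorem 2(b): sufficiency.** Fix $d,s,x$ and put $g(b)=P_d(s,x+b)-P_d(s,x)$. We claim that for every finite list $b_1,\dots,b_k\in[0,\gamma]$, with $o=\min\{1,\sum_jb_j\}$,

$$w_d(s,x)-P_d(s,x)+\sum_jg(b_j)\ \ge\ \alpha o.\tag{6}$$

For the bundles in $\mathcal B$, this is a rearrangement of (5).

For a general list, $g$ is nondecreasing, so we may decrease entries until they sum to $o$. Since $g$ is concave and $g(0)=0$, pushing pairs of entries apart shows that

$$\sum_jg(b_j)\ge H(o):=\lfloor o/\gamma\rfloor\,g(\gamma)+g\big(o-\gamma\lfloor o/\gamma\rfloor\big).$$

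The function $H(o)-\alpha o$ is concave on each closed interval between consecutive points of $\{0,\gamma,\dots,m\gamma,1\}$. Its value at $j\gamma$ is linear in $j$. Its minimum on $[0,1]$ is therefore attained at $0$, $m\gamma$ or $1$. These points correspond to the bundles in $\mathcal B$, which proves (6).

On day $d$, run Greedy with the functions $P_d(s_{i,d-1},\cdot)$. Apply (6) at $x=X_{id}$ to the bids in $A_i$, multiply by $B_i$, sum over $i$, and use Lemma 5. This gives

$$\sum_iB_i\Psi_d(s_{id})\ge\sum_iB_i\big[\Psi_{d-1}(s_{i,d-1})+\alpha O_{id}\big].$$

Summing over days gives $\mathrm{ALG}\ge\alpha\,\mathrm{OPT}+\Psi_0(0)\sum_iB_i$. If $\Psi_0(0)\ge0$, the algorithm is $\alpha$-competitive.

**Necessity.** Suppose $\Psi_0(0)<0$. At every step of the backward recursion, replace the fixed point by the $J$-th iterate $P_d^{(J)}$ of the operator, started from $P_d^{(0)}=w_d$. Changing $w_d$ by $\xi$ in sup norm changes each iterate by at most $\xi$. So the modified functions converge uniformly to the original ones as $J\to\infty$. Fix $J$ for which the modified $\Psi_0(0)$ is negative, and use the modified functions from now on.

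Take $N=((m+1)(m+2))^{DJ}$ advertisers with unit budgets. Each has a virtual state $(s,x)$, initially $(0,0)$. They start in a single group. Each day begins with all advertisers active and has $J$ rounds.

With $j$ rounds left, an active group in state $(s,x)$ chooses a bundle $\beta$ attaining the minimum that defines $P_d^{(j)}(s,x)$. Split the group into teams of $|\beta|+1$ and play $\beta$ on each team.

* A member marked at bid $b$ moves to $(s,x+b)$.
* The unmarked member receives *credit* $v(\beta)$ and is inactive for the rest of the day.

The group thereby splits into $|\beta|+1$ equal groups. The choice of $N$ makes all these divisions possible. At the end of the day, every state $(s,x)$ becomes $(s+\min\{x,\delta\},0)$.

Give an active advertiser the value $P_d^{(j)}(s,x)$ and an inactive one the value $w_d(s,x)$. By construction, the total value minus $\alpha$ times the total credit is unchanged by each round and by each change of day. At the end, therefore,

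$$\sum_i\min\{D,s_i\}-\alpha\cdot(\text{total credit})=N\Psi_0(0)<0.$$

The virtual $x$ is always at least the total bid actually received that day, so the sum on the left is at least ALG. Each advertiser is credited at most once a day, on queries credited to no one else, so the total credit is at most OPT. Hence $\mathrm{ALG}<\alpha\,\mathrm{OPT}$. ∎

## 6. The size of the ratio: proof of Theorem 3

Wald's identity $\mathbb ES_\tau=\mu\,\mathbb E\tau$ turns (1) into

$$\Lambda:=\mu-\rho_\gamma=\max_{1\le\tau\le D}\frac{\mathbb E(S_\tau-D)^+}{\mathbb E\tau}.\tag{7}$$

### Part (a)

Let $M_n=S_n-n\mu$ and $0<a\le D$. We have $M_\tau\le M_\tau^2/(4a)+a$ and $a-D\le(a-D)\tau/D$. Hence

$$(S_\tau-D)^+\le\frac{M_\tau^2}{4a}+\tau\Big(\frac aD-1+\mu\Big)^+ .$$

Since $\mathbb EM_\tau^2=\sigma^2\mathbb E\tau$, we get $\Lambda\le\sigma^2/(4a)+(a/D-1+\mu)^+$.

Note that $\mu<1$. The choices $a=(1-\mu)D$ and $a=\sigma\sqrt D/2$ give the two bounds. The second choice is admissible because $\sigma^2\le\operatorname{Var}Z^\gamma=1+\gamma\le2$.

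For $\gamma=0$ we have $\mu=1-e^{-\delta}$ and $\sigma^2=1-2\delta e^{-\delta}-e^{-2\delta}$, which gives the closed form. ∎

### Part (b)

Here $c$ and $C$ denote positive constants depending only on $\delta_0$. Their values may change from line to line.

**Change of measure.** Let $\psi(t)=\log\mathbb Ee^{tY}$. Since $\psi'(0)=\mu<1<\delta=\psi'(\infty)$, there is a unique $\theta>0$ with $\psi'(\theta)=1$. Then $I=\theta-\psi(\theta)$. Put

$$\kappa=\psi(\theta)-\theta\mu,\qquad L_n=e^{\theta S_n-n\psi(\theta)},\qquad u=S_D-D.$$

Let $Q$ be the measure with density $L_D=e^{\theta u+DI}$. Under $Q$, the variables $Y_1,\dots,Y_D$ are i.i.d. with mean $1$ and variance $\psi''(\theta)$.

The parameter $\theta$ is continuous in $\delta$. It tends to $0$ as $\delta\to\infty$, because $\psi'(t)\to1/(1-t)>1$ for each $t\in(0,1)$. By dominated convergence, the first three moments of the $t$-tilted law of $Y$ then converge to those of a mean-one exponential, uniformly in $t\in[0,\theta]$. Compactness now gives, for all $\delta\ge\delta_0$,

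$$\theta\le\bar\theta,\qquad c\le\psi''\le C\ \text{ on }[0,\theta],\qquad\mathbb E_Q|Y_1-1|^3\le C,$$

where $\bar\theta$ depends only on $\delta_0$. By Taylor's theorem, $I$ and $\kappa$ are both $\Theta(\theta^2)$. Also $e^{-\delta}=\psi'(\theta)-\psi'(0)=\Theta(\theta)$.

By the Berry–Esseen theorem, the $Q$-probability that $S_n$ lies in any given interval is within $C/\sqrt n$ of the corresponding Gaussian probability. Hence there is a constant $\ell_0\ge1$ such that

$$Q(S_n\in W)\le C(|W|+1)/\sqrt n\quad\text{for every interval }W,\tag{8}$$

$$Q(u\in[\ell,2\ell])\ge c\,\ell/\sqrt D\quad\text{whenever }\ell_0\le\ell\le\sqrt D.\tag{9}$$

Let $n_0=\lfloor D/2\rfloor$. This is at least $1$ because $D\ge\delta>1$. Let $\mathcal F_n$ be the $\sigma$-field generated by $Y_1,\dots,Y_n$.

**Upper bound.** If $\theta^2D\le1$, then $DI\le C$ and part (a) suffices. Assume $\theta^2D>1$.

Fix $n\le n_0$. Cut $(0,\infty)$ into intervals of length $1/\theta$ and apply (8) to the last $D-n\ge D/2$ steps. This gives

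$$
\mathbb E[u^+\mid\mathcal F_n]=L_ne^{-DI}\,\mathbb E_Q[u^+e^{-\theta u}\mid\mathcal F_n]
\le L_ne^{-DI}\sum_{k\ge0}\frac{k+1}{\theta}e^{-k}\frac{C}{\theta\sqrt D}
\le\frac{Ce^{-DI}}{\theta^2\sqrt D}L_n.\tag{10}
$$

Given a stopping time $\tau$, let $T=\min\{\tau,n_0\}$ and $A=\{\tau>n_0\}\cup\{S_T>D\}$. Then $A\in\mathcal F_T$ and $(S_\tau-D)^+\le\mathbf 1_Au^+$. Markov's inequality and Wald's identity give $\Pr(A)\le3\,\mathbb E\tau/D$.

For $L>0$ we have $L-1-\log L\ge0$ and $L\le2(L-1-\log L)+2$. Optional stopping gives $\mathbb EL_T=1$ and $\mathbb E\log L_T=-\kappa\,\mathbb ET$. Therefore

$$\mathbb E[L_T\mathbf 1_A]\le2\kappa\,\mathbb ET+2\Pr(A)\le(2\kappa+6/D)\,\mathbb E\tau\le C\theta^2\,\mathbb E\tau .$$

Applying (10) at time $T$ now gives $\mathbb E(S_\tau-D)^+\le Ce^{-DI}D^{-1/2}\,\mathbb E\tau$, as required.

**Lower bound.** If $D<\ell_0^2$, take $\tau=D$ and consider the event that every $Y_j$ equals $\delta$. This gives $\Lambda\ge(\delta-1)e^{-\delta D}\ge c$, which suffices.

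Otherwise put $\ell=\min\{\sqrt D,\ \ell_0\bar\theta/\theta\}$. Then $\ell_0\le\ell\le\sqrt D$ and $\theta\ell\le C$.

For $\zeta\in(0,1)$, let $\nu$ be the first $n$ with $L_n<\zeta$. Under $Q$, the process $1/L_n$ is a nonnegative martingale with mean one, so $Q(\nu\le n_0)\le\zeta$. Combining (9) with (8) for the last $D-n_0$ steps gives

$$Q\big(\nu>n_0,\ u\in[\ell,2\ell]\big)\ge(c-C\zeta)\,\ell/\sqrt D .$$

Fix $\zeta$, depending only on $\delta_0$, so that $C\zeta\le c/2$. Let $\tau=\nu$ if $\nu\le n_0$, and $\tau=D$ otherwise. Then

$$\mathbb E(S_\tau-D)^+\ge e^{-DI}\,\mathbb E_Q\big[u^+e^{-\theta u}\mathbf 1_{\{\nu>n_0\}}\big]\ge c\,\ell^2e^{-DI}/\sqrt D .$$

It remains to bound $\mathbb E\tau$. Let $T=\min\{\nu,n_0\}$, so that $\tau\le3T$. Each increment of $\log L_n$ is at least $-\psi(\theta)\ge-\bar\theta$. Hence

$$\kappa\,\mathbb ET=-\mathbb E\log L_T\le\log(1/\zeta)+\bar\theta .$$

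So $\mathbb E\tau\le\min\{D,C/\theta^2\}\le C\ell^2$, and (7) gives $\Lambda\ge ce^{-DI}/\sqrt D$.

**The estimate for $1-\rho_0$.** Part (a) gives $e^{-\delta}\le1-\rho_0\le e^{-\delta}+D^{-1/2}$. This proves the claim if $\delta\le2$ or $e^{-\delta}\ge D^{-1/2}$. In the remaining case take $\delta_0=2$. Then $DI\le CDe^{-2\delta}\le C$, so $\Lambda\ge c/\sqrt D$. ∎

### Part (c)

Let $\Delta_k=V_k-V_{k-1}=\mathbb E\min\{Y,(D-S_{k-1})^+\}$. This sequence is nonincreasing, with $\Delta_1=\mu$. Since $\delta>1$, the event $\{Y=\delta,\ D-\delta<S_{D-1}<D\}$ has positive probability. Also $S_{D-2}<S_{D-1}$ almost surely. Together these give $\Delta_{D-1}>\Delta_D$.

Let $\tau$ attain $\rho_0$. If $\tau=1$ almost surely, then $\rho_0=\mu>\Delta_D$. Otherwise, use $\min\{D,S_D\}\le\min\{D,S_\tau\}+\min\{D,S_D-S_\tau\}$ to get

$$\mathbb E\min\{D,S_\tau\}\ge V_D-\mathbb EV_{D-\tau}=\mathbb E\sum_{j=0}^{\tau-1}\Delta_{D-j}>\Delta_D\,\mathbb E\tau .$$

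In both cases $\rho_0>V_D-V_{D-1}$.

For the other inequality, note that $V_D/D<\mu$, and choose $0<\xi<\mu-V_D/D$. Stop at time $D-1$ if $S_{D-1}<\xi$, an event of some probability $p>0$. Otherwise stop at time $D$. Since $\delta\le D$, on that event the omitted step would have added at least $\mu-\xi$ in expectation. Hence

$$\rho_0\le\frac{V_D-p(\mu-\xi)}{D-p}<\frac{V_D}{D}.\qquad∎$$
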